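\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\spn}{\mathop{\mathrm{span}}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Oseledets splittings by back substitution]
{Oseledets splittings for non-invertible matrices\\ by back substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Froyland, Lloyd and Quas that a
cocycle of possibly singular matrices over an invertible ergodic base has a
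measurable Oseledets splitting.

We put the cocycle in triangular form and construct a basis adapted to the
splitting, one coordinate at a time, by solving a scalar recurrence. The
only limit theorem applied to the cocycle is Birkhoff's. In particular,
neither the classical Multiplicative Ergodic Theorem nor the subadditive
ergodic theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The Multiplicative Ergodic Theorem (MET) of Oseledets \cite{O68} describes
the exponential growth of vectors under stationary products of matrices. In
its classical forms it gives a \emph{splitting} when the base and the matrices
are invertible, and a \emph{flag} of subspaces in general. Motivated by
transfer operators, Froyland, Lloyd and Quas \cite{FLQ10} showed that a
splitting exists as soon as the base is invertible. This is now called the
\emph{semi-invertible} MET.

Their proof starts from the one-sided MET in its singular value form (see
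\cite{R79}). It compares forward and backward growth using exterior powers and
Kingman's theorem, and then shows that certain subspaces pushed forward from
the past form a Cauchy sequence. Later proofs were designed to cover operators
on Banach spaces as well (\cite{FLQ13,GTQ14}). Gonz\'alez-Tokman and Quas
\cite{GTQ15} construct the flag from volume growth and recover the splitting
by duality. Lee \cite{L21} uses a subadditive theorem for intervals centred at
the origin, and Zaidan \cite{Z26} gives an effective sequential argument. Each
of these needs subadditive ergodic theory and estimates on subspaces. The
arguments of Walters \cite{W93} and Filip \cite{F19}, which use invariant
measures on the projective bundle, are written for invertible matrices.

We show that for matrices the whole theorem (see Theorem \ref{thm:main})
reduces to the scalar recurrence
\[
x_{n+1}=a_nx_n+f_n,\qquad n\in\Z.
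\]
This recurrence can always be solved without increasing the exponential rate
of $f$, even if the $a_n$ may vanish (see Lemma \ref{lem:scalar}). For
triangular matrices, back substitution then gives a basis of vectors with
prescribed rates. The last non-zero coordinate of an orbit shows that these
rates are exact. Every cocycle becomes triangular in a suitable stationary
orthonormal frame (see Lemma \ref{lem:frame}), and this finishes the argument.
No flag, dual cocycle, singular value or limit of subspaces is needed.

The ingredients have a long history. Triangularization over a compact
extension is the method of Oseledets' original proof; see also
\cite{JPS87,BP02}. Solving triangular systems row by row, with limits of
summation chosen by comparing exponents, goes back to Lyapunov's regularity
criterion (see \cite{BP02}), and solving inhomogeneous equations within a
growth class is Perron's method \cite{P30}. Series like ours occur in block
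form in \cite{M87,FLQ10,F19}. Two-sided orbits are used in \cite{FLQ13} to
prove uniqueness of the splitting, and we follow \cite{GTQ15} in leaving
measurability to the end. Our contribution is to carry out the back
substitution on two-sided sequences, in a form that allows singular matrices
and the exponent $-\infty$. One construction then gives the exponents, the
splitting and its invariance together. The method is finite-dimensional, and
we make no claim about Banach spaces.

\section{Preliminaries}

We use the Euclidean norm on $\R^d$ and the operator norm on $M_d(\R)$, and we
set $\log0=-\infty$. Sequences are indexed by $\Z$.

\subsection{Standard results}

We use the following textbook facts (see \cite{B99,EW11,K95}).
\begin{itemize}
\item \emph{Birkhoff's theorem.} Let $\tau$ be an invertible ergodic
transformation of a probability space $(X,\nu)$, and let $g\in L^1(\nu)$.
Define $S_n$ by $S_0=0$ and $S_{n+1}-S_n=g\circ\tau^n$ for $n\in\Z$. Then
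almost everywhere $S_n=n\int g\,\mathrm{d}\nu+o(|n|)$ as $n\to\pm\infty$, and
hence $g\circ\tau^n=o(|n|)$.
\item \emph{Prokhorov's theorem.} On a Polish space, every Borel probability
is tight, and every tight sequence of probabilities has a weakly convergent
subsequence. A closed set of full measure for every term has full measure for
the limit.
\item \emph{Ergodic decomposition.} A Borel probability invariant under a
homeomorphism of a Polish space is, in a unique way, an average of ergodic
ones.
\item \emph{Lusin's theorem.} A Borel map from a Polish probability space to a
separable metric space is continuous on compact sets of measure arbitrarily
close to $1$.
\end{itemize}

\subsection{Tempered sequences}

\begin{definition}
For $\lambda\in\R$, a sequence $(x_n)$ of numbers, vectors or matrices is
\emph{$\lambda$-tempered}, written $x\in\E_\lambda$, if for each $\epsilon>0$
there is a $C$ with
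\[
\|x_n\|\le Ce^{\lambda n+\epsilon|n|}\qquad\text{for all }n\in\Z.
\]
We write $x\in\E_{-\infty}$ if $x\in\E_\lambda$ for all sufficiently negative
real $\lambda$.
\end{definition}

Each class $\E_\lambda$ is closed under linear combinations and shifts of the
index. For real $\kappa$, the termwise product of sequences in $\E_\kappa$ and
$\E_\lambda$ lies in $\E_{\kappa+\lambda}$. Moreover, if $\kappa$ is real and
$y\in\E_\kappa$ is a scalar sequence, then $\E_\kappa$ also contains the
sequence with $n$th term
\begin{equation}\label{eq:sums}
\sum_{k<n}|y_k|\ \text{ if }\kappa>0,\qquad
\sum_{k\ge n}|y_k|\ \text{ if }\kappa<0,\qquad
\sum_{|k|\le|n|}|y_k|\ \text{ if }\kappa=0.
\end{equation}
In the first two cases, take $\epsilon<|\kappa|$ and sum the geometric bound
$|y_k|\le Ce^{\kappa n+\epsilon|n|}e^{\kappa(k-n)+\epsilon|k-n|}$. In the
third, the sum is at most $C(2|n|+1)e^{\epsilon|n|}$.

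\begin{definition}
A real sequence $(a_n)$ \emph{has exponent} $\chi\in\R$ if there is a nowhere
vanishing sequence $(p_n)$ with
\[
p_0=1,\qquad p_{n+1}=a_np_n,\qquad \log|p_n|=\chi n+o(|n|)
\quad\text{as }n\to\pm\infty.
\]
It \emph{has exponent} $-\infty$ if, for every $c\in\R$, the sequence
$(|a_n|)$ is bounded termwise by a sequence of exponent $c$.
\end{definition}

Suppose $(a_n)$ has exponent $\chi$. Take $c=\chi$ if $\chi$ is finite, and
any real $c$ otherwise. By the definition there is a positive sequence $q$
with $q_0=1$ and
\begin{equation}\label{eq:majorant}
q\in\E_c,\qquad 1/q\in\E_{-c},\qquad
|a_{n-1}\cdots a_k|\le q_n/q_k\quad\text{for }k\le n,
\end{equation}
where an empty product is $1$.

\section{The Multiplicative Ergodic Theorem via tempered orbits}

An \emph{orbit} of a sequence $\bA=(A_n)$ of $d\times d$ matrices is a
sequence $(v_n)$ in $\R^d$ with $v_{n+1}=A_nv_n$ for all $n\in\Z$. Define the
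subspaces
\begin{align*}
\W_\lambda(\bA)&=\{v_0:(v_n)\text{ is a $\lambda$-tempered orbit of }\bA\},
\qquad\lambda\in\R,\\
\W_{-\infty}(\bA)&=\{v:\tfrac1n\log\|A_{n-1}\cdots A_0v\|\to-\infty
\text{ as }n\to+\infty\}.
\end{align*}
Let $\bA'=(A_{n+1})$ be the shifted sequence. For real $\lambda$, the map
$(v_n)\mapsto(v_{n+1})$ is a bijection from the $\lambda$-tempered orbits of
$\bA$ to those of $\bA'$. From this, and from the definition of
$\W_{-\infty}$, we get
\begin{equation}\label{eq:invariance}
A_0\W_\lambda(\bA)=\W_\lambda(\bA')\quad(\lambda\in\R),\qquad
A_0\W_{-\infty}(\bA)\subseteq\W_{-\infty}(\bA').
\end{equation}
These will be the Oseledets spaces. The following is the main theorem of
\cite{FLQ10} (Theorem 3 in arXiv:0804.1426), together with this
identification. We prove it in Section \ref{sec:proof}.

\begin{theorem}\label{thm:main}
Suppose that $\sigma$ is an invertible, ergodic, measure-preserving map of a
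probability space $(\Omega,\mathcal B,\mu)$, and that
$A\colon\Omega\to M_d(\R)$ is measurable with $\log^+\|A\|\in L^1(\mu)$. Then
there are numbers $\lambda_1>\cdots>\lambda_\ell\ge-\infty$, positive integers
$m_1,\ldots,m_\ell$ with sum $d$, and measurable families of subspaces
$W_j(\omega)\subseteq\R^d$ such that, almost everywhere,
\begin{enumerate}
\item $\dim W_j(\omega)=m_j$;
\item $\R^d=W_1(\omega)\oplus\cdots\oplus W_\ell(\omega)$;
\item $A(\omega)W_j(\omega)\subseteq W_j(\sigma\omega)$, and equality holds
when $\lambda_j$ is finite;
\item every non-zero $v\in W_j(\omega)$ satisfies
\[
\lim_{n\to\infty}\frac1n\log\|A(\sigma^{n-1}\omega)\cdots A(\omega)v\|
=\lambda_j.
\]
\end{enumerate}
Almost everywhere, $W_j(\omega)=\W_{\lambda_j}\big((A(\sigma^n\omega))_n\big)$.
\end{theorem}

\section{Tempered orbits of triangular matrices}

This section is deterministic. We begin with the scalar recurrence.

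\begin{lemma}\label{lem:scalar}
Let $(a_n)$ have exponent $\chi$, and let $\lambda\in[-\infty,\infty)$.
\begin{enumerate}
\item For each $f\in\E_\lambda$, the recurrence $x_{n+1}=a_nx_n+f_n$ has a
solution $x\in\E_\lambda$.
\item If $\lambda$ is finite and $x\in\E_\lambda$ is a non-zero solution of
$x_{n+1}=a_nx_n$, then $\frac1n\log|x_n|\to\lambda$ as $n\to\pm\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First let $\lambda$ be finite, and set
\begin{equation}\label{eq:solution}
x_n=\begin{cases}
\ \sum_{k<n}a_{n-1}\cdots a_{k+1}f_k,&\text{if }\chi<\lambda;\\[3pt]
\ -p_n\sum_{k\ge n}f_k/p_{k+1},&\text{if }\chi>\lambda;\\[3pt]
\ p_ns_n,\ \text{ where }s_0=0,\ s_{k+1}-s_k=f_k/p_{k+1},
&\text{if }\chi=\lambda.
\end{cases}
\end{equation}
In the first case, use \eqref{eq:majorant} with $c<\lambda$ to get
$|x_n|\le q_n\sum_{k<n}|f_k|/q_{k+1}$, where the summands form a sequence in
$\E_{\lambda-c}$. In the other two cases $\chi$ is finite, $p\in\E_\chi$ and
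$(f_k/p_{k+1})\in\E_{\lambda-\chi}$. In each case \eqref{eq:sums} shows that
the sums converge absolutely and that $x\in\E_\lambda$. Substitution gives
$x_{n+1}=a_nx_n+f_n$.

If $\lambda=-\infty$, use the first formula when $\chi=-\infty$ and the second
when $\chi$ is finite. By the finite case, this single sequence $x$ lies in
$\E_{\lambda'}$ for every sufficiently negative real $\lambda'$.

(ii) If $\chi=-\infty$, use \eqref{eq:majorant} with $c<\lambda$. For each $n$
we get $|x_n|\le q_n|x_k|/q_k\to0$ as $k\to-\infty$, contradicting $x\ne0$.
So $\chi$ is finite and $x=x_0p$ with $x_0\neq0$. Since $p\in\E_\lambda$,
letting $n\to+\infty$ gives $\chi\le\lambda$, and letting $n\to-\infty$ gives
$\chi\ge\lambda$.
\end{proof}

We now pass to $d$ dimensions. Superscripts denote coordinates and matrix
entries.

\begin{proposition}
Let $\bU=(U_n)\in\E_0$ be a sequence of upper triangular matrices, and suppose
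that $(U_n^{ii})_n$ has exponent $\chi_i$ for $i=1,\ldots,d$. Then there is a
basis $w_1,\ldots,w_d$ of $\R^d$ such that, for every
$\lambda\in[-\infty,\infty)$,
\begin{enumerate}
\item each non-zero vector $w\in\W_\lambda(\bU)$ satisfies
$\frac1n\log\|U_{n-1}\cdots U_0w\|\to\lambda$ as $n\to+\infty$;
\item $\W_\lambda(\bU)=\spn\{w_i:\chi_i=\lambda\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $\lambda=-\infty$ this is the definition. Otherwise, let $(v_n)$ be a
$\lambda$-tempered orbit with $v_0=w$, and let $i$ be the largest index for
which the sequence $v^i=(v_n^i)_n$ is not identically zero. Then
$v^i_{n+1}=U^{ii}_nv^i_n$ for all $n$, so $\frac1n\log|v_n^i|\to\lambda$ by
Lemma \ref{lem:scalar}(ii). Since $\|v_n\|\ge|v_n^i|$ and $v\in\E_\lambda$,
we conclude that $\frac1n\log\|v_n\|\to\lambda$.

(ii) Fix $i$, and write $a_n=U_n^{ii}$. We construct a sequence
$v\in\E_{\chi_i}$ in $\R^d$ from the last coordinate to the first. Put $v^k=0$
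for $k>i$. If $\chi_i$ is finite, put $v^i=p$, the sequence associated with
$(a_n)$. If $\chi_i=-\infty$, put
\[
v^i_n=0\quad(n<0),\qquad v^i_n=a_{n-1}\cdots a_0\quad(n\ge0);
\]
this lies in every $\E_c$ by \eqref{eq:majorant}. In both cases
$v^i\in\E_{\chi_i}$ and $v_0^i=1$. For $k=i-1,\ldots,1$ in turn, let
$v^k\in\E_{\chi_i}$ be the solution given by Lemma \ref{lem:scalar}(i) of
\[
v^k_{n+1}=U_n^{kk}v_n^k+\sum_{m>k}U_n^{km}v_n^m.
\]
The lemma applies because $\bU\in\E_0$, so that the last sum lies in
$\E_{\chi_i}$.

By construction $v_{n+1}=U_nv_n$ for all $n$, except for $n=-1$ when
$\chi_i=-\infty$. In either case $w_i:=v_0$ belongs to $\W_{\chi_i}(\bU)$. The
matrix with columns $w_1,\ldots,w_d$ is upper triangular with unit diagonal,
so these vectors form a basis.

By (i), the sum of the spaces $\W_\lambda(\bU)$ is direct: in a sum of
non-zero vectors with distinct growth rates, the term with the largest rate
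cannot be cancelled. The subspaces
$\spn\{w_i:\chi_i=\lambda\}\subseteq\W_\lambda(\bU)$ already span $\R^d$, so
all these inclusions are equalities.
\end{proof}

\begin{remark}
The vectors $w_i$ are obtained from the entries of $\bU$ by finitely many
applications of \eqref{eq:solution}, and the choice of formula depends only on
$\chi_1,\ldots,\chi_d$. So for fixed exponents the $w_i$ are Borel functions
of $\bU$. We only ever divide by diagonal entries of finite exponent, which is
why singular matrices cause no difficulty.
\end{remark}

\section{Construction of a stationary triangular form}\label{sec:frame}

In this section $\Omega=M_d(\R)^\Z$ and $\sigma$ is the left shift. Let
$X=\Omega\times O(d)^\Z$, let $\tau$ be the left shift on both factors, and
let $\pi\colon X\to\Omega$ be the projection. For $\xi=((A_n),(Q_n))\in X$,
set
\[
U_n(\xi)=Q_{n+1}^{\mathrm T}A_nQ_n,\qquad\text{so that }U_n=U_0\circ\tau^n.
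\]

\begin{lemma}\label{lem:frame}
For every ergodic $\sigma$-invariant Borel probability $\mu$ on $\Omega$ there
is an ergodic $\tau$-invariant Borel probability $\nu$ on $X$ such that
$\pi_*\nu=\mu$ and $\nu$-almost surely every $U_n$ is upper triangular.
\end{lemma}

\begin{proof}
Apply the Gram--Schmidt algorithm to the columns of a matrix $B$. Whenever a
column lies in the span of the vectors already produced, use in its place the
first standard basis vector outside that span. This defines a Borel map
$G\colon M_d(\R)\to O(d)$ with $G(B)^{\mathrm T}B$ upper triangular.

Given $(A_n)\in\Omega$, put $Q_n=I$ for $n\le0$ and $Q_{n+1}=G(A_nQ_n)$ for
$n\ge0$. Then $U_n$ is upper triangular for $n\ge0$. Let $\rho$ be the image of
$\mu$ under $(A_n)\mapsto((A_n),(Q_n))$, and let
$\rho_N=\frac1N\sum_{k=0}^{N-1}\tau^k_*\rho$. Each $\rho_N$ projects to $\mu$
and gives full measure to the closed set
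$F=\{\xi:U_0(\xi)\text{ is upper triangular}\}$.

Since $O(d)^\Z$ is compact, the sequence $(\rho_N)$ is tight. Any weak limit
point projects to $\mu$ and gives full measure to $F$. It is also invariant,
because $\tau$ is continuous and
$\tau_*\rho_N-\rho_N=(\tau_*^N\rho-\rho)/N$. Almost every ergodic component of
this limit gives full measure to $F$ and, as $\mu$ is ergodic, projects to
$\mu$. Let $\nu$ be such a component. By invariance,
$\nu(\bigcap_{n\in\Z}\tau^{-n}F)=1$.
\end{proof}

\section{Proof of the semi-invertible Multiplicative Ergodic Theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\omega\mapsto(A(\sigma^n\omega))_n$ carries $\mu$ to an ergodic
shift-invariant probability on $M_d(\R)^\Z$, and the conclusions pull back
under this map. We may therefore assume that $\Omega$ and $\sigma$ are as in
Section \ref{sec:frame}, with $\omega=(A_n)$ and $A(\omega)=A_0$. Take $\nu$
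from Lemma \ref{lem:frame}. Since $\|U_0\|=\|A_0\|$, the function
$\log^+\|U_0\|$ is $\nu$-integrable, and we can define
\[
\chi_i=\int\log|U_0^{ii}|\,\mathrm{d}\nu\in[-\infty,\infty).
\]
Let $\lambda_1>\cdots>\lambda_\ell$ be the distinct values among the $\chi_i$,
and let $m_1,\ldots,m_\ell$ be their multiplicities.

We check that $\bU(\xi)=(U_n(\xi))$ satisfies the hypotheses of the
Proposition for $\nu$-almost every $\xi$. Birkhoff's theorem for
$\log^+\|U_0\|$ gives $\bU(\xi)\in\E_0$. If $\chi_i$ is finite, Birkhoff's
theorem for $\log|U_0^{ii}|$ says that $(U_n^{ii}(\xi))_n$ has exponent
$\chi_i$. If $\chi_i=-\infty$, apply it instead to
$\max(\log|U_0^{ii}|,-K)$ for $K=1,2,\ldots$, whose integrals tend to
$-\infty$. This gives majorants of $(|U_n^{ii}(\xi)|)_n$ with arbitrarily
negative exponents, and multiplying by constants greater than $1$ gives
majorants with every real exponent.

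So the Proposition applies on a Borel set $X_0\subseteq X$ of full measure.
Let $\xi=(\omega,(Q_n))\in X_0$. The substitution $v_n\mapsto Q_nv_n$
preserves norms, and turns the relation $v_{n+1}=U_nv_n$ into
$v_{n+1}=A_nv_n$. Hence
\begin{equation}\label{eq:descent}
\W_{\lambda_j}(\omega)=Q_0\W_{\lambda_j}(\bU(\xi))
=\spn\{Q_0w_i(\xi):\chi_i=\lambda_j\}.
\end{equation}
By the Proposition, the spaces $\W_{\lambda_j}(\omega)$ satisfy (i), (ii) and
(iv) for every $\omega\in\pi(X_0)$. By \eqref{eq:invariance} they satisfy
(iii) for every $\omega$.

Only measurability remains. By \eqref{eq:descent} and the Remark after the
Proposition, each map $\W_{\lambda_j}\circ\pi$ is Borel from $X_0$ to a
Grassmannian. Lusin's theorem gives compact sets $K_r\subseteq X_0$, with
$\nu(K_r)\to1$, on which all these maps are continuous. A continuous
surjection of compact metric spaces is a quotient map, so each
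$\W_{\lambda_j}$ is continuous on the compact set $\pi(K_r)$. Also
$\mu(\pi(K_r))\ge\nu(K_r)$. Thus
\[
\Omega_0=\bigcap_{n\in\Z}\sigma^n\Big(\bigcup_r\pi(K_r)\Big)
\subseteq\pi(X_0)
\]
is an invariant Borel set of full measure on which each $\W_{\lambda_j}$ is
Borel. Define $W_j=\W_{\lambda_j}$ on $\Omega_0$, and let $W_j$ be a fixed
$m_j$-dimensional subspace elsewhere.
\end{proof}

\begin{remarks}
\

\begin{enumerate}
\item The classical conclusions follow. The spaces
$\bigoplus_{k\ge j}W_k(\omega)$ form the Oseledets flag. For finite
$\lambda_j$, the proof of part (i) of the Proposition also gives
$\frac1n\log\|v_n\|\to\lambda_j$ as $n\to-\infty$ along every non-zero
$\lambda_j$-tempered orbit. For invertible matrices this is the usual
two-sided limit.
\item The proof in \cite{FLQ10} also shows that push-forwards of singular
spaces converge to the $W_j(\omega)$, which underlies the numerical algorithm
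of that paper. This convergence is not part of the theorem, and we neither use
nor reprove it.
\end{enumerate}
\end{remarks}

\end{document}
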